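\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vars}{\mathbb X}
\newcommand{\vals}{\mathbb V}
\newcommand{\locs}{\mathbb L}
\newcommand{\nat}{\mathbb N}
\newcommand{\FC}{\mathbf F}
\newcommand{\rop}{\mathsf r}
\newcommand{\wop}{\mathsf w}
\newcommand{\arw}{\mathsf{arw}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\fence}{\mathsf{fence}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\fetch}{\mathsf{fetch}}
\newcommand{\up}{\mathsf{raise}}
\newcommand{\down}{\mathsf{lower}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nsq}{\not\sqsubseteq}
\newcommand{\eps}{\epsilon}

\title{Parameterized Reachability under Total Store Ordering\\ is Hyper-Ackermann-Complete}
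\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study safety verification for an arbitrary number of identical finite-state processes that run under the Total Store Order (TSO) memory model and may use fences and atomic read-write operations. Abdulla, Atig, Bouajjani and Ngo proved this problem decidable. Their proof gives no complexity bound, and it rests on an ordering far larger than the one needed for a fixed number of processes.

We prove that the problem is complete for the hyper-Ackermannian class $\FC_{\omega^\omega}$, exactly as for a fixed number of processes. We also show that (1) two shared variables suffice for hardness, while the problem is \textsc{ExpSpace}-complete with one, (2) the number of processes needed to expose an error is at most hyper-Ackermannian and has no multiply-recursive bound, and (3) for every fixed memory the problem is multiply recursive, at a level whose exponent we determine up to an additive constant.
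\end{abstract}

\section{Introduction}

On x86 and SPARC processors, a write does not take effect when it is issued. In the Total Store Order (TSO) model of these architectures~\cite{OSS09}, it first waits in an unbounded FIFO \emph{store buffer}, where only its own process can see it. Algorithms that are correct under sequential consistency may therefore fail. Moreover, many of them, such as locks and barriers, are meant to work for any number of processes. Their verification leads to the \emph{parameterized reachability problem}: can some number of copies of a given finite-state process reach a given combination of local states?

Abdulla, Atig, Bouajjani and Ngo~\cite[Section~5]{AABN18} proved that this problem is decidable. They replace store buffers by lossy load buffers and obtain a well-structured transition system. With a fixed number of processes, reachability under TSO is $\FC_{\omega^\omega}$-complete, and the upper bound comes from the lengths of bad sequences of tuples of words. In the parameterized case, a configuration holds an unbounded number of words. Even if the order of the processes is ignored, the order types involved approach $\omega^{\omega^{\omega^\omega}}$, and the same analysis gives nothing better than $\FC_{\omega^{\omega^\omega}}$.

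In this paper, we show that the parameterized problem is $\FC_{\omega^\omega}$-complete (Theorem~\ref{thm:main}). Thus quantifying over the number of processes does not change the complexity class. We refine this result in three ways. First, hardness holds for two shared variables, and also for Boolean variables, whereas the problem is \textsc{ExpSpace}-complete for one variable. Second, we give an explicit hyper-Ackermannian \emph{cutoff}, i.e., a number of processes that suffices to reach any reachable target, and we show that no multiply-recursive function is a cutoff. Finally, for a fixed memory with $k\ge2$ variables and $d\ge2$ values, the complexity is governed by
\[
\rho:=\max\{d,\ (k-2)(d-1)\}.
\]
The problem is in $\FC_{\omega^\rho\cdot2}$, and it is $\FC_{\omega^{\rho-4}}$-hard if $\rho\ge6$.

The main idea is to study runs that may draw freely on a \emph{supply} of extra processes. Consider a supply that is maximal among those for which some shortest run is long. Along the early part of such a run only boundedly many processes lie outside the supply, since otherwise the supply could be enlarged. The analysis then splits in two. One part concerns a bounded number of processes, and the other concerns a chain of supplies, which gives a bad sequence for a single process. To obtain the exponent $\rho$, we apply this idea to a new equivalent semantics that has both a store buffer and a load buffer, each over a restricted alphabet.

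\paragraph{Related Work.}
Atig et al.~\cite{ABBM10} gave reductions in both directions between reachability under TSO and reachability in lossy channel systems. The latter is $\FC_{\omega^\omega}$-complete~\cite{CS08,SS11,Sch16}, and Karandikar and Schmitz~\cite{KS13} proved lower bounds for fixed alphabets. Apart from~\cite{AABN18}, the closest work is that of Abdulla, Atig and Rezvan~\cite{AAR20}. They show that the parameterized problem is \textsc{PSpace}-complete without atomic read-write operations and is not primitive recursive with them. The first result is extended to processes with data types in~\cite{AAF23}. Since atomic operations can assign roles to processes, $\FC_{\omega^\omega}$-hardness of the unrestricted problem is essentially known. Our contributions are the matching upper bound and its refinements.

Our upper bound is in the style of Rackoff~\cite{Rac78}. It is inspired by the work of Lazi\'c and Schmitz on $\nu$-Petri nets~\cite{LS16}, which beats the generic bound for multisets of vectors. Supplies play the role of the starred parts of their ideals. The residuals and reflections of Appendix~\ref{app:length} follow Schmitz and Schnoebelen~\cite{SS11}, and comparing words by their short subwords goes back to Simon~\cite{Sim75}. Load buffers come from~\cite{AABN18}, buffers of memory snapshots appear in~\cite{ABBM10}, and lists of possible future reads appear as the potentials of Lahav and Boker~\cite{LB20}. Our lower bound adapts the channel simulation of~\cite{ABBM10}. Marker writes that expose lost messages are also used for TSO games~\cite{SS25}.

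\section{Preliminaries}\label{sec:prel}

We write $\eps$ for the empty word and $|w|$ for the length of a word $w$. The last letter of $w$ is $\last(w)$, with $\last(\eps)=\eps$. Subwords need not be contiguous. The sum of multisets is written $+$, and $f^i$ is the $i$-th iterate of a function $f$.

We follow~\cite{Sch16} for ordinal-indexed hierarchies. The \emph{norm} of an ordinal $\gamma=\sum_i\omega^{\alpha_i}c_i<\varepsilon_0$ in Cantor normal form is $\|\gamma\|:=\max_i\max\{c_i,\|\alpha_i\|\}$, with $\|0\|=0$. Limit ordinals have the fundamental sequences $(\gamma+\omega^{\alpha+1})(n)=\gamma+\omega^\alpha(n+1)$ and $(\gamma+\omega^\lambda)(n)=\gamma+\omega^{\lambda(n)}$. The Hardy functions and the fast-growing functions are
\[
H^0(n)=n,\quad H^{\gamma+1}(n)=H^\gamma(n+1),\quad H^\lambda(n)=H^{\lambda(n)}(n),\quad F_\alpha=H^{\omega^\alpha}.
\]
Thus $F_{\alpha+1}(n)=F_\alpha^{n+1}(n)$ and $F_2(n)\ge2^n$. We use three standard facts (see~\cite{SS12,Sch16}).
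\begin{itemize}
\item[(H1)] $H^\gamma$ is monotone, $H^\gamma(n)\ge n$, and $F_\alpha(n)>n$.
\item[(H2)] $H^{\gamma+\omega^\beta}=H^\gamma\circ F_\beta$ if all exponents of $\gamma$ are at least $\beta$.
\item[(H3)] If $\gamma'\le\gamma$ and $\|\gamma'\|\le n$, then $H^{\gamma'}(n)\le H^\gamma(n)$.
\end{itemize}

For $\alpha\ge3$, let $\mathscr F_{<\alpha}$ be the class of functions computable in time $F_\beta^c$ for some $\beta<\alpha$ and $c\in\nat$. The class $\FC_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$. Hardness for $\FC_\alpha$ refers to many-one reductions in $\mathscr F_{<\alpha}$. The function $F_\alpha$ is computable in time elementary in its value, and allowing time elementary in $F_\alpha(p(n))$ does not change $\FC_\alpha$. The functions in $\mathscr F_{<\omega^\omega}$ are the \emph{multiply-recursive} ones, and no $\FC_{\omega^\omega}$-hard problem is decidable in multiply-recursive time~\cite[Sections~4 and~5]{Sch16}.

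\section{Parameterized Concurrent Systems}

This section recalls the model of~\cite{AABN18}, introduces the Mixed TSO semantics, and states that both semantics reach the same targets.

\subsection{Syntax}

Let $\vars$ be a set of $k$ variables over $\vals=\{0,\dots,d-1\}$. Except in Section~\ref{sec:one}, we assume $k,d\ge2$; unused variables and values can always be added. The operations are $\nop$, $\rop(x,v)$, $\wop(x,v)$, $\fence$ and $\arw(x,v,v')$, where $x\in\vars$ and $v,v'\in\vals$. A \emph{parameterized system} is a finite automaton $A=(Q,q^{init},\Delta)$ whose transitions are labelled by operations.

A \emph{message} is an element of $\Sigma:=\vars\times\vals$. We put $m:=|\Sigma|=kd$, so that $2\le\rho\le m$. A \emph{valuation} is a function $\mu:\vars\to\vals$. For $s\in\Sigma^*$, the valuation $\mu[s]$ results from applying the messages of $s$ to $\mu$ as assignments, from left to right. For a list $b$ of valuations, $b[s]$ is defined entry by entry. Buffers are written with their oldest entry on the left.

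\subsection{Classical TSO Semantics}

\paragraph{TSO-configurations.}
A configuration consists of a valuation $\mu$, the \emph{memory}, and a finite multiset of \emph{processes} $(q,\sigma)\in Q\times\Sigma^*$. It is \emph{initial} if $\mu$ is zero everywhere and all processes equal $(q^{init},\eps)$.

\paragraph{TSO-transition Relation.}
In a step, one process $(q,\sigma)$ performs an update or fires a transition. An \emph{update} removes the first message $a$ of $\sigma$ and changes the memory to $\mu[a]$. Firing $(q,op,q')\in\Delta$ changes the local state to $q'$, subject to the following rules.
\begin{itemize}
\item $\nop$ has no other effect, and $\wop(x,v)$ appends $(x,v)$ to $\sigma$.
\item $\rop(x,v)$ requires $\mu[\sigma](x)=v$.
\item $\fence$ requires $\sigma=\eps$.
\item $\arw(x,v,v')$ requires $\sigma=\eps$ and $\mu(x)=v$. It changes the memory to $\mu[(x,v')]$.
\end{itemize}
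A \emph{computation} is a finite run from an initial configuration.

\paragraph{The Parameterized Reachability Problem.}
A \emph{target} is a multiset $T$ of $t\ge1$ local states. A configuration \emph{covers} $T$ if $T$ is contained in the multiset of its local states. Given $A$ and $T$, the problem asks whether some computation, with any number of processes, ends in a configuration that covers $T$. The \emph{size} of the input is $|Q|+|\Delta|+k+d+t$. We let $\mathrm{cut}(n)$ be the least number such that every positive input of size at most $n$ has such a computation with at most $\mathrm{cut}(n)$ processes.

This is the problem of~\cite[Section~5]{AABN18}. That paper states it for its Dual TSO semantics, which it proves equivalent to TSO. It also orders the processes and asks for empty final buffers. Neither matters, because the processes are identical and buffers can always be emptied by updates.

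\subsection{Mixed TSO Semantics}

In the Mixed TSO (MTSO) semantics, a process stops writing as soon as its store buffer mentions two variables. While it waits, it may record snapshots of the memory in a load buffer, from which it will read later. Its own writes overwrite these snapshots. Hence the store buffer is essentially a word over one variable, and the snapshots differ on at most $k-2$ variables.

\paragraph{MTSO-configurations.}
For $s\in\Sigma^*$, we write $s=ue$, where $u$ is the longest prefix of $s$ whose messages all concern the same variable. We call $s$ \emph{full} if $e\neq\eps$. A process is a triple $(q,s,b)$, where $q\in Q$, the store buffer $s=ue$ satisfies $|e|\le1$, and the load buffer $b$ is a list of valuations such that:
\begin{itemize}
\item[(C1)] $\nu[s]=\nu$ for every $\nu$ in $b$;
\item[(C2)] there are two distinct variables on which all valuations in $b$ agree.
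\end{itemize}
Let $\locs$ be the set of these triples. A configuration consists of a memory $\mu$ and a finite multiset over $\locs$. It is initial if $\mu$ is zero everywhere and all processes equal $(q^{init},\eps,\eps)$. We write $c+M$ for the configuration $c$ with the multiset $M$ of processes added.

\paragraph{MTSO-transition Relation.}
In a step, one process $(q,s,b)$ with $s=ue$ applies one of the following rules. The first four fire a transition of $\Delta$ from $q$ and change the local state accordingly.
\begin{itemize}
\item \textsf{Nop} has no other effect.
\item \textsf{Write} $\wop(x,v)$ requires that $s$ is not full. It sets $s:=s\cdot(x,v)$ and $b:=b[(x,v)]$.
\item \textsf{Read} $\rop(x,v)$ chooses a factorization $b=b_1\nu b_2$ with $\nu(x)=v$, and sets $b:=\nu b_2$.
\item \textsf{Fence} and \textsf{ARW} require $s=\eps$, test and change the memory as under TSO, and set $b:=\eps$.
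\item \textsf{Update} removes a non-empty prefix $u_1$ of $u$ from $s$, and sets $\mu:=\mu[u_1]$.
\item \textsf{Propagate} sets $b:=b\cdot\mu[s]$ if $s$ is full, and $b:=\mu[s]$ otherwise.
\end{itemize}
All rules preserve (C1) and the shape of $s$. The only rule that could violate (C2) is \textsf{Propagate} with $s$ full. In that case $s$ mentions two variables, so (C2) follows from (C1).

\begin{exa}
Under TSO, a process can execute $\wop(x,1);\wop(y,1);\wop(x,2);\rop(z,0)$ before any of its writes reaches the memory. Under MTSO, its store buffer is full after two writes. It then propagates a snapshot in which $z=0$. Once $(x,1)$ has left the store buffer, the process performs the third write and reads from the snapshot, even if $z$ has changed in the meantime.\hfill$\triangle$
\end{exa}

\subsection{Relation between the Two Semantics}

\begin{thm}[TSO--MTSO equivalence]\label{thm:equiv}
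For every $N$, a target can be covered by a TSO-computation with $N$ processes iff it can be covered by an MTSO-computation with $N$ processes.
\end{thm}
\begin{proof}
See Appendix~\ref{app:equiv}.
\end{proof}

\section{Complexity of the Parameterized Reachability Problem}\label{sec:upper}

\begin{thm}[Complexity of parameterized TSO reachability]\label{thm:main}
The parameterized reachability problem is $\FC_{\omega^\omega}$-complete. Moreover:
\begin{enumerate}
\item[(a)] It remains $\FC_{\omega^\omega}$-complete when restricted to $k=2$, and when restricted to $d=2$. It is \textsc{ExpSpace}-complete when restricted to $k=1$.
\item[(b)] We have $\mathrm{cut}(n)\le F_{\omega^\omega}(p(n))$ for a polynomial $p$, and no multiply-recursive function bounds $\mathrm{cut}$.
\item[(c)] For fixed $k,d\ge2$ and $\rho=\max\{d,(k-2)(d-1)\}$, the problem is in $\FC_{\omega^\rho\cdot2}$. It is $\FC_{\omega^{\rho-4}}$-hard if $\rho\ge6$.
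\end{enumerate}
\end{thm}
\begin{proof}
The lower bounds and the case $k=1$ are treated in Section~\ref{sec:lower}. We prove the upper bounds in this section, working under MTSO, in the following steps.
\begin{enumerate}
\item We define orderings $\sq_n$ with finitely many equivalence classes (Section~\ref{sec:ord}), and show that $\sq_n$ allows the simulation of $n$ steps (Lemmas~\ref{lem:mono} and~\ref{lem:dist}).
\item We bound the bad sequences for these orderings when the number of processes is bounded (Lemmas~\ref{lem:shape} and~\ref{lem:length}).
\item We introduce supplies and bound the shortest runs for a maximal supply (Lemmas~\ref{lem:supply}--\ref{lem:inner}).
\item We bound chains of maximal supplies. This yields short computations and the algorithm (Section~\ref{sec:short}).\qedhere
\end{enumerate}
\end{proof}

Throughout this section, we put
\[
\kappa:=2|Q|(m+1)^4+t,\qquad G:=F_{\omega^\rho+1},\qquad K:=F_{\omega^\rho\cdot2}(G^2(\kappa)).
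\]

\subsection{Orderings $\sq_n$}\label{sec:ord}

A \emph{test} is a word $w=(x_1,v_1)\cdots(x_j,v_j)\in\Sigma^*$. A word over $\Sigma$ \emph{passes} $w$ if it has $w$ as a subword. A list $\nu_1\cdots\nu_h$ of valuations \emph{passes} $w$ if there are positions $1\le i_1\le\dots\le i_j\le h$ with $\nu_{i_l}(x_l)=v_l$ for all $l$. Note that these positions may coincide.

For two words, or two lists, we write $y\sq_n y'$ if $y'$ passes every test of length at most $n+1$ that $y$ passes. A concatenation $y_1y_2$ passes $w$ iff $w=w_1w_2$ where $y_1$ passes $w_1$ and $y_2$ passes $w_2$. Hence concatenation is monotone for $\sq_n$.

For processes, we write $(q,ue,b)\sq_n(q',u'e',b')$ if
\[
q=q',\qquad e=e',\qquad \last(u)=\last(u'),\qquad u\sq_n u',\qquad b\sq_n b'.
\]
For configurations, we write $c\sq_n c'$ if the memories are equal and some injection maps every process of $c$ to a $\sq_n$-larger process of $c'$. All these relations are quasi-orderings, and $\sq_{n+1}$ is contained in $\sq_n$. There are at most $(m+1)^{n+1}$ tests of length at most $n+1$. So the number of $\sq_n$-equivalence classes of $\locs$ is at most
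\[
I(n):=|Q|\,(m+1)^2\,4^{(m+1)^{n+1}}.
\]

\subsection{Monotonicity}

\begin{lem}[Graded monotonicity]\label{lem:mono}
If $c_1\to c_2$ and $c_1\sq_{n+1}c_3$, then there is a step $c_3\to c_4$ with $c_2\sq_n c_4$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:mono}.
\end{proof}

Let $\delta(c)\in\nat\cup\{\infty\}$ be the least number of steps from $c$ to a configuration that covers $T$.

\begin{lem}[Distances]\label{lem:dist}\leavevmode
\begin{enumerate}
\item If $\delta(c)\le n$ and $c\sq_n c'$, then $\delta(c')\le\delta(c)$. In particular, adding processes never increases $\delta$.
\item If $\delta(c)<\infty$, then deleting processes from $c$ gives a configuration $c_0$ with at most $\delta(c)+t$ processes and $\delta(c_0)\le\delta(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma~\ref{lem:mono} along a shortest run from $c$, and note that a configuration $\sq_0$-above one that covers $T$ also covers $T$. For (2), keep the processes that move in a shortest run, together with $t$ processes that cover $T$ at its end.
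\end{proof}

\subsection{Lengths of Bad Sequences}

A \emph{graded set} is a set with quasi-orderings ${\sq_0}\supseteq{\sq_1}\supseteq\cdots$. Products of graded sets are ordered componentwise. In a disjoint sum, elements of different summands are incomparable. A \emph{reflection} is a map $f$ such that $f(y)\sq_n f(y')$ implies $y\sq_n y'$, for all $n$, $y$ and $y'$.

A \emph{box} is a set of valuations $B=\prod_{x\in\vars}V_x$ with $\emptyset\ne V_x\subseteq\vals$. The graded set $B^*$ has \emph{rank} $\sum_x(|V_x|-1)$. For $\Gamma\subseteq\Sigma$, the graded set $\Gamma^*$ has rank $|\Gamma|$. An \emph{atom} is a graded set of one of these two kinds whose rank is between $1$ and $\rho$. A \emph{monomial} is a finite product of atoms; the empty product is a single point. A \emph{polynomial} $P$ is a finite disjoint sum of monomials. Its \emph{size} $|P|$ is the least number that bounds both the number of monomials and the number of atoms in each monomial.

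Rank $0$ needs no atoms. The set $\emptyset^*$ is a point. The set $\{\nu\}^*$ reflects into a sum of two points, since all its non-empty lists pass the same tests.

\begin{lem}[Polynomials for configurations]\label{lem:shape}
The set $\locs$ reflects into a polynomial of size at most $\kappa$. The set of configurations with fewer than $N$ processes reflects into a polynomial of size at most $d^kN\kappa^N$.
\end{lem}
\begin{proof}
By (C2), the load buffer of a process $(q,ue,b)$ lies in $B^*$ for some box $B$ that fixes two variables and leaves the others free. Choose such a box, and classify the process by $q$, $e$, $\last(u)$ and $B$. There are at most $|Q|(m+1)^4$ classes. On each class, the map to $(u,b)$ is a reflection into $(\{x\}\times\vals)^*\times B^*$ for some variable $x$. The two ranks are $d$ and $(k-2)(d-1)$. If $k=2$, replace $B^*$ by two points. This proves the first claim.

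For the second claim, classify configurations by their memory and their number of processes. List the processes in any order, apply the first reflection to each of them, and distribute products over sums.
\end{proof}

\begin{lem}[Length of bad sequences]\label{lem:length}
Let $P$ be a polynomial and $\beta\in\{3,\omega^\rho+1\}$. Let $n_0\ge\max\{|P|,m\}$ and $n_{i+1}=F_\beta(n_i)$. If $y_0,\dots,y_{L-1}\in P$ satisfy $y_i\nsq_{n_i}y_j$ for all $i<j$, then
\[
n_{L+1}\le F_{\beta+\omega^\rho}(n_1).
\]
The same holds for sequences in any graded set that reflects into $P$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:length}.
\end{proof}

\subsection{Supplies}

A \emph{supply} is an arbitrary set $S\subseteq\locs$. We define
\[
\delta_S(c):=\min\{\delta(c+M)\mid M\text{ is a finite multiset over }S\}.
\]
Thus $\delta_\emptyset=\delta$. By Lemma~\ref{lem:dist}(1), adding or deleting processes that belong to $S$ does not change $\delta_S$. We call $S$ \emph{$n$-slow} if $\delta_S$ takes the value $n$. Maximality of supplies refers to inclusion.

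\begin{lem}[Slow supplies]\label{lem:supply}\leavevmode
\begin{enumerate}
\item Every $(n+1)$-slow supply is $n$-slow. So if $S$ is not $n$-slow, all finite values of $\delta_S$ are below $n$.
\item Every $n$-slow supply is contained in a maximal $n$-slow supply. Every maximal $n$-slow supply is downward closed for $\sq_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\delta_S(c)=\delta(c+M)=n+1$ with $M$ over $S$, and take a step $c+M\to c'$ with $\delta(c')=n$. For every $M'$ over $S$ we have $c+M+M'\to c'+M'$, and therefore $\delta(c'+M')\ge n$. Hence $\delta_S(c')=n$.

(2) Let $\delta_S(c)=n$, and let $S'$ be the downward closure of $S$ for $\sq_n$. Then $\delta_{S'}(c)=\delta(c+M')\le n$ for some $M'$ over $S'$. Replace each element of $M'$ by a $\sq_n$-larger element of $S$. Lemma~\ref{lem:dist}(1) then gives $\delta_S(c)\le\delta_{S'}(c)$. So $\delta_{S'}(c)=n$, and $S'$ is $n$-slow. Both claims follow, because only finitely many subsets of $\locs$ are downward closed for $\sq_n$.
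\end{proof}

The next lemma removes the unbounded number of processes.

\begin{lem}[Few processes lie outside a maximal supply]\label{lem:few}
Let $S$ be a maximal $n$-slow supply. If $n\le\delta_S(c)<\infty$, then fewer than $(n+t)I(n)$ processes of $c$ lie outside $S$.
\end{lem}
\begin{proof}
Otherwise we can select $n+t$ processes of $c$ that lie outside $S$ and are pairwise $\sq_n$-equivalent. Let $\ell$ be one of them. The supply $S':=S\cup\{\ell\}$ is not $n$-slow, and $\delta_{S'}(c)\le\delta_S(c)<\infty$. So $\delta_{S'}(c)<n$ by Lemma~\ref{lem:supply}(1). That is, $\delta(c+M+M')<n$, where $M$ is a multiset over $S$ and $M'$ consists of copies of $\ell$.

By Lemma~\ref{lem:dist}(2), deleting processes from $c+M+M'$ gives a configuration $c_0$ with at most $n+t$ processes and $\delta(c_0)<n$. Map the processes of $c_0$ that are equivalent to $\ell$ injectively to the selected processes. The other processes of $c_0$ are unselected processes of $c+M$; map them to themselves. This shows $c_0\sq_n c+M$. By Lemma~\ref{lem:dist}(1) we get $\delta_S(c)\le\delta(c+M)<n$, a contradiction.
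\end{proof}

\begin{lem}[Distances for a maximal supply]\label{lem:inner}
If $n\ge\kappa$, then a maximal $n$-slow supply $S$ is not $G(n)$-slow.
\end{lem}
\begin{proof}
Suppose that $S$ is $(n+L-1)$-slow, where $L\ge1$. We show that $n+L\le G(n)$. By Lemma~\ref{lem:supply}(1), there are configurations $c_0,\dots,c_{L-1}$ with $\delta_S(c_i)=n+i$. Delete from them all processes that belong to $S$. By Lemma~\ref{lem:few}, each $c_i$ now has fewer than $N:=(n+t)I(n)$ processes.

For $i<j$ we have $c_i\nsq_{n+i}c_j$. Indeed, choose $M$ over $S$ with $\delta(c_i+M)=n+i$. If $c_i\sq_{n+i}c_j$, then $c_i+M\sq_{n+i}c_j+M$, and Lemma~\ref{lem:dist}(1) gives $\delta_S(c_j)\le n+i$, which is false.

Since $n\ge\kappa>1000$, we have $N\le2n^2\,4^{n^{n+1}}\le2^{2^{n^2}}$. The polynomial of Lemma~\ref{lem:shape} therefore has size at most
\[
n^nNn^N\le2^{N^2}\le F_2^4(n)\le F_3(n).
\]
Put $n_i:=F_3^{i+1}(n)$. Then $n_i\ge n+i$, so $c_i\nsq_{n_i}c_j$ for $i<j$. We apply Lemma~\ref{lem:length} with $\beta=3$. Using $3+\omega^\rho=\omega^\rho$ and (H3), we obtain
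\[
n+L\le n_{L+1}\le F_{\omega^\rho}(F_3^2(n))\le F_{\omega^\rho}^3(n)\le G(n).\qedhere
\]
\end{proof}

\subsection{From Supplies to Short Computations}\label{sec:short}

\begin{lem}[Short runs]\label{lem:outer}
Every configuration $c$ with $\delta(c)<\infty$ satisfies $\delta(c)+t\le K$.
\end{lem}
\begin{proof}
Put $n_i:=G^i(\kappa)$, and suppose that $\emptyset$ is $n_L$-slow. Using Lemma~\ref{lem:supply}, choose a maximal $n_L$-slow supply $S_L$. Then, for $i=L-1,\dots,0$, choose a maximal $n_i$-slow supply $S_i\supseteq S_{i+1}$. By Lemma~\ref{lem:inner}, $S_i$ is not $n_{i+1}$-slow. Hence
\[
S_0\supsetneq S_1\supsetneq\dots\supsetneq S_L .
\]
Pick $\ell_i\in S_i\setminus S_{i+1}$ for $i<L$. If $i<j<L$, then $\ell_j$ belongs to $S_{i+1}$, which is downward closed for $\sq_{n_{i+1}}$. So $\ell_i\nsq_{n_{i+1}}\ell_j$. By Lemma~\ref{lem:shape}, we may apply Lemma~\ref{lem:length} to this sequence in $\locs$, with $\beta=\omega^\rho+1$ and starting value $n_1$. Since $\beta+\omega^\rho=\omega^\rho\cdot2$, this gives
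\[
n_{L+2}\le F_{\omega^\rho\cdot2}(n_2)=K.
\]
Consequently there is a least $J$ such that $\emptyset$ is not $n_J$-slow, and $n_{J+1}\le K$. (For $J=0$ this is immediate; otherwise take $L=J-1$.) By Lemma~\ref{lem:supply}(1), $\delta(c)+t\le2n_J\le n_{J+1}\le K$.
\end{proof}

We can now prove the upper bounds of Theorem~\ref{thm:main}. By Theorem~\ref{thm:equiv} and Lemmas~\ref{lem:dist}(2) and~\ref{lem:outer}, an input is positive iff $T$ is covered by an MTSO-computation with at most $K$ processes and at most $K$ steps. Given any upper bound on $K$, exhaustive search decides this in time elementary in that bound. By (H3),
\[
K\le F_{\omega^\rho\cdot2}^3(\kappa)\le F_{\omega^\rho\cdot2+1}(\kappa)\le F_{\omega^\omega}(\kappa),
\]
and $\kappa$ is polynomial in the size of the input. This gives membership in $\FC_{\omega^\omega}$ and the bound on $\mathrm{cut}$. If $k$ and $d$ are fixed, then $G^2$ is a fixed function of $\mathscr F_{<\omega^\rho\cdot2}$, and the bound $K$ itself gives membership in $\FC_{\omega^\rho\cdot2}$.

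\begin{rem}
Lemma~\ref{lem:outer} holds for all configurations, not only for initial ones. Taking a disjoint union of automata, we get the same complexity upper bounds for systems with several kinds of processes, where each kind has either a given or an arbitrary number of copies.
\end{rem}

\section{Lower Bounds}\label{sec:lower}

\subsection{From Lossy Channel Systems to Parameterized Systems}

A \emph{lossy channel system} (LCS) is a finite automaton with one FIFO channel, initially empty. Its transitions send a letter ($!a$) or receive a letter ($?a$), and letters in the channel may be lost at any time. Reachability of a given final state is $\FC_{\omega^\omega}$-hard~\cite{CS08,KS13}. For every fixed $j\ge2$, it is $\FC_{\omega^j}$-hard over an alphabet of $j+2$ letters~\cite{KS13}. (Initial and final channel contents can be replaced by initial sends and final receives.) A path of the automaton can be executed iff it has a \emph{matching}, i.e., an order-preserving injection that maps each receive to an earlier send of the same letter.

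\begin{lem}[Simulation of an LCS]\label{lem:lcs}
Let $k,d\ge2$ and $h\ge1$ satisfy one of the following conditions:
\[
\text{(i) } h\le d-2;\qquad \text{(ii) } d\ge3\text{ and }h\le(k-2)(d-1);\qquad \text{(iii) } h\le k-4.
\]
An LCS with $h$ letters can be translated in polynomial time into a parameterized system with $k$ variables and $d$ values, and a target that can be covered iff the LCS reaches its final state. If the target can be covered with $N$ processes, then the LCS reaches its final state with at most $N$ receives.
\end{lem}
\begin{proof}
We use the classical semantics. One process simulates the LCS and keeps the channel in its store buffer. Every other process carries at most one letter back to it.

\emph{The system.} We use a variable $z$ and some \emph{data variables}. Each letter $a$ has its own pair $(y_a,v_a)$, where $y_a$ is a data variable and $v_a\ne0$. Put $\up(a):=\arw(y_a,0,v_a)$ and $\down(a):=\arw(y_a,v_a,0)$, and fix a letter $a_0$. A process chooses one of two branches.
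\begin{itemize}
\item The \emph{simulator} executes $\arw(z,0,1);\up(a_0);\rop(y_{a_0},0)$. It then follows the LCS, executing $\send(a)$ for $!a$ and $\rop(y_a,v_a);\rop(y_a,0)$ for $?a$. The target is the final state of the LCS.
\item A \emph{carrier} executes $\down(a);\fetch(a');\up(a')$ for letters $a,a'$ of its choice, and stops.
\end{itemize}
The routines $\send$ and $\fetch$ are defined below. They do not access data variables and never set $z$ to $0$, so there is at most one simulator. No carrier can start before the first $\up$. From then on, either exactly one data variable is non-zero and no carrier is running, or all data variables are zero and exactly one carrier is running. In particular, fetches do not overlap. The routines will have two properties.
\begin{itemize}
\item[(L1)] In every computation, some order-preserving injection maps each completed $\fetch(a)$ to a $\send(a)$ completed before it.
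\item[(L2)] Suppose that the variables of the routines hold their \emph{rest values}, and that the simulator's buffer begins with the writes of $\send(a)$. Then the updates of these writes can be interleaved with a complete $\fetch(a)$, after which the rest values are restored.
\end{itemize}

\emph{The routines in case (i).} There is one data variable, and $v_a\in\{2,\dots,d-1\}$. Put $\send(a):=\wop(z,v_a)$ and $\fetch(a):=\arw(z,v_a,1)$. The rest value of $z$ is $1$. Each fetch erases the value stored by the latest update, which gives (L1). Property (L2) is clear.

\emph{The routines in cases (ii) and (iii).} We use three \emph{signals} $\mathbf0,\mathbf1,\sharp$. Each is a triple consisting of a variable, its rest value and an active value. In case (ii) they are $(x,0,1)$, $(x,0,2)$ and $(z,1,2)$, which leaves $k-2$ data variables. In case (iii) they are $(x_0,0,1)$, $(x_1,0,1)$ and $(x_\sharp,0,1)$, which leaves $k-4$. To \emph{activate} a signal is to write its active value. To \emph{reset} it is to perform an $\arw$ from its active value to its rest value.

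Encode the letters by non-empty bit strings of equal length. For each bit $g$ of the code of $a$, the routine $\send(a)$ activates $g$ and then $\sharp$. For each such bit, $\fetch(a)$ executes the following round:
\begin{itemize}
\item[(A)] reset $g$;
\item[(B)] read the rest value from the variable of $\sharp$;
\item[(C)] reset $\sharp$;
\item[(D)] read the rest value from the variables of $\mathbf0$ and $\mathbf1$.
\end{itemize}
For (L2), perform one update just before each step (A) and each step (C).

For (L1), let the simulator's writes activate $g_1,\sharp,g_2,\sharp,\dots$, and number all rounds of the computation consecutively. Carriers have empty buffers, so they read from the memory. We claim the following for every completed round $j$: its bit is $g_j$, and just after its step (C) exactly $2j$ writes have reached the memory and all signal variables are at rest. The induction starts just after $\arw(z,0,1)$, when no write has arrived and all signal variables are at rest. In round $j$, step (A) shows that write $2j-1$ has arrived. Step (B) shows that write $2j$ has not, since only a step (C) can undo it. So (A) reset $g_j$. Step (C) shows that write $2j$ has arrived. If write $2j+1$ had arrived before (C), its variable would stay away from its rest value until the next step (A), and (D) would fail. This proves the claim. Hence the $i$-th completed fetch has the letter of the $i$-th send and ends after it.

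\emph{Correctness.} A \emph{pulse} for $a$ is the period from an $\up(a)$ to the next $\down$. The simulator reads data variables from the memory. When it simulates $?a$, its first read therefore falls within a pulse for $a$, and its second read falls after the end of that pulse. So successive receives use strictly later pulses, and none uses the initial pulse. Each of these pulses was started by a different carrier, after a completed fetch of the same letter. With (L1), this gives a matching for the simulator's path. It also bounds the number of receives by the number of processes.

Conversely, consider a path to the final state and a matching for it. Let the simulator follow this path, after a first carrier has ended the initial pulse. Before each receive, use (L2) to transfer the buffered letters one by one, up to and including the matched letter. Each pulse is ended by a fresh carrier, which will perform the next fetch. The simulator places its two reads just before and just after the end of the pulse for the matched letter. This computation covers the target.
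\end{proof}

The hardness claims of Theorem~\ref{thm:main} follow. Case (i) gives $\FC_{\omega^\omega}$-hardness for $k=2$, and case (iii) gives it for $d=2$. For fixed $k$ and $d$ with $\rho\ge6$, the lemma applies with $h=\rho-2$: use (i) if $\rho=d$, and otherwise use (ii) if $d\ge3$ and (iii) if $d=2$. This gives $\FC_{\omega^{\rho-4}}$-hardness.

Finally, suppose that a multiply-recursive function bounds $\mathrm{cut}$. By Lemma~\ref{lem:lcs}, an LCS that reaches its final state then does so with a multiply-recursive number of receives. Letters that are never received can be lost at once, so it suffices to explore channels of multiply-recursive length. This contradicts the $\FC_{\omega^\omega}$-hardness of LCS reachability.

\subsection{Systems with One Variable}\label{sec:one}

The remaining case combines the folklore fact that TSO is sequentially consistent on one variable with classical results on Petri nets.

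\begin{lem}[One variable]
For $k=1$, parameterized reachability is \textsc{ExpSpace}-complete.
\end{lem}
\begin{proof}
Consider a TSO-computation that ends with empty buffers. Move every write to just before its update. Move every read or $\nop$ fired with a non-empty buffer to just after the update of the latest preceding write of its process, keeping the program order. The sequence of memory values does not change, and each moved read finds its value in the memory. So we may assume that writes take effect at once. The system is then a Petri net with places $Q\uplus\vals$ and an extra transition that creates tokens in $q^{init}$. Coverability in Petri nets is in \textsc{ExpSpace}~\cite{Rac78}.

Conversely, state reachability is \textsc{ExpSpace}-hard for automata with non-negative counters, initially zero, in which each transition increments or decrements one counter~\cite{Lip76}. Keep the state of such an automaton in the variable $x$, with $0$ as the initial state. Represent counter $i$ by the number of processes in a local state $q_i$. A transition from $v$ to $v'$ becomes $\arw(x,v,v')$. It leads from $q^{init}$ to $q_i$ for an increment, and from $q_i$ to a dead state for a decrement. A process moves from $q^{init}$ to the target by reading the final state from $x$.
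\end{proof}

\section{Conclusion}

We have shown that parameterized reachability under TSO, with atomic read-write operations, is $\FC_{\omega^\omega}$-complete. The unbounded number of processes thus leaves the complexity class unchanged, although the smallest erroneous instance may have a non-multiply-recursive number of processes. Two variables already give the full complexity, while every fixed memory makes the problem multiply recursive.

For a fixed memory, our bounds $\FC_{\omega^{\rho-4}}$ and $\FC_{\omega^\rho\cdot2}$ do not coincide, and the exact level remains open. Since Lemmas~\ref{lem:supply} and~\ref{lem:few} use little about TSO, it would also be natural to apply supplies to other memory models.

\begin{thebibliography}{ABBM10}

\bibitem[AABN18]{AABN18}
P.~A. Abdulla, M.~F. Atig, A.~Bouajjani, and T.~P. Ngo.
A load-buffer semantics for total store ordering.
\emph{Logical Methods in Computer Science}, 14(1:9), 2018. arXiv:1701.08682.

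\bibitem[AAF$^+$23]{AAF23}
P.~A. Abdulla, M.~F. Atig, F.~Furbach, A.~Godbole, Y.~G. Hendi, S.~Krishna, and S.~Spengler.
Parameterized verification under TSO with data types.
In \emph{TACAS}, 2023. arXiv:2302.02163.

\bibitem[AAR20]{AAR20}
P.~A. Abdulla, M.~F. Atig, and R.~Rezvan.
Parameterized verification under TSO is PSPACE-complete.
\emph{Proc. ACM Program. Lang.}, 4(POPL), 2020.

\bibitem[ABBM10]{ABBM10}
M.~F. Atig, A.~Bouajjani, S.~Burckhardt, and M.~Musuvathi.
On the verification problem for weak memory models.
In \emph{POPL}, 2010.

\bibitem[CS08]{CS08}
P.~Chambart and Ph.~Schnoebelen.
The ordinal recursive complexity of lossy channel systems.
In \emph{LICS}, 2008.

\bibitem[KS13]{KS13}
P.~Karandikar and S.~Schmitz.
The parametric ordinal-recursive complexity of Post embedding problems.
In \emph{FoSSaCS}, 2013. Long version: arXiv:1211.5259.

\bibitem[LB20]{LB20}
O.~Lahav and U.~Boker.
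Decidable verification under a causally consistent shared memory.
In \emph{PLDI}, 2020.

\bibitem[Lip76]{Lip76}
R.~J. Lipton.
The reachability problem requires exponential space.
Technical Report 62, Yale University, 1976.

\bibitem[LS16]{LS16}
R.~Lazi\'c and S.~Schmitz.
The complexity of coverability in $\nu$-Petri nets.
In \emph{LICS}, 2016.

\bibitem[OSS09]{OSS09}
S.~Owens, S.~Sarkar, and P.~Sewell.
A better x86 memory model: x86-TSO.
In \emph{TPHOLs}, 2009.

\bibitem[Rac78]{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6:223--231, 1978.

\bibitem[Sch16]{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem[Sim75]{Sim75}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33, 1975.

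\bibitem[SS11]{SS11}
S.~Schmitz and Ph.~Schnoebelen.
Multiply-recursive upper bounds with Higman's lemma.
In \emph{ICALP}, 2011. arXiv:1103.4399.

\bibitem[SS12]{SS12}
S.~Schmitz and Ph.~Schnoebelen.
Algorithmic aspects of WQO theory.
Lecture notes, 2012.

\bibitem[SS25]{SS25}
S.~Spengler and S.~Sil.
TSO games -- on the decidability of safety games under the total store order semantics.
\emph{Logical Methods in Computer Science}, 21(3:30), 2025.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:equiv}}\label{app:equiv}

We prove the two directions separately. In both, we give names to the processes so that we can follow them along a computation.

\subsection{From Mixed TSO to TSO}

The idea is to fire each transition at the time when the snapshot then in use was taken. Number the steps of an MTSO-computation $1,2,\dots$. For a process $p$, let $\theta_p(i)$ be the number of the \textsf{Propagate} step that created the leftmost valuation of $p$'s load buffer after step $i$. If this buffer is empty, let $\theta_p(i):=i$. Then $\theta_p(i)\le i$. Moreover, $\theta_p$ is non-decreasing, because valuations enter on the right and leave on the left.

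We build a TSO-computation as a sequence of \emph{slots}, one for each step. Let step $j$ belong to $p$. If it is an \textsf{Update} that removes $h$ messages, then slot $j$ consists of $h$ updates of $p$. Otherwise, slot $j$ consists of the transitions of $\Delta$ fired by $p$ at the steps $i$ with $\theta_p(i)=j$, in their original order. Every fired transition lies in exactly one slot, and each process fires the same sequence of transitions as before. It remains to show, by induction on $j$, that slot $j$ can be executed and leaves the same memory as step $j$.

Suppose that step $j$ is an \textsf{Update}. Its messages were written at earlier steps, and hence in earlier slots. Both semantics remove messages in FIFO order, so the slot applies the same messages to the memory.

Otherwise, let $\mu$ and $s$ be the memory and the store buffer of $p$ before step $j$. Consider a transition in slot $j$ that was originally fired at step $i\ge j$. When its turn comes, the TSO buffer of $p$ is $sw$, where $w$ lists the messages written by $p$ at steps $j,\dots,i-1$.
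\begin{itemize}
\item A $\nop$ or a write is always enabled.
\item A $\fence$ or an $\arw$ leaves the load buffer empty. So $i=j$ and $s=w=\eps$, and the slot contains nothing else. The transition is enabled under TSO and has the same effect on the memory.
\item A read leaves the valuation that it uses leftmost. So step $j$ is the \textsf{Propagate} that created this valuation, and the memory is $\mu$ throughout the slot. The valuation was created as $\mu[s]$ and has become $\mu[sw]$ by step $i$. The TSO read consults the same valuation.
\end{itemize}
Thus we obtain a TSO-computation with the same final local states.

\subsection{From TSO to Mixed TSO}

Let $\pi$ be a sequence of $\nop$, read and write transitions, and let $\msg(\pi)\in\Sigma^*$ list the messages of its writes. We say that a list $b$ \emph{supports} $\pi$ if, starting from $b$, the load-buffer parts of the rules \textsf{Read} and \textsf{Write} can be applied along $\pi$. This remains true when $\pi$ is extended by a $\nop$ or a write. Furthermore:
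\begin{itemize}
\item[($*$)] If $b$ supports $\pi$ and $\nu[\msg(\pi)](x)=v$, then $b\nu$ supports $\pi$ followed by a read $\rop(x,v)$.
\end{itemize}
Indeed, make the same choices along $\pi$ as for $b$. The last valuation is never dropped, and it becomes $\nu[\msg(\pi)]$.

An MTSO process $(q',s,b)$ \emph{represents} a TSO process $(q,\sigma)$ with \emph{backlog} $\pi$ if $\pi$ is a path from $q'$ to $q$ that $b$ supports, and $\sigma=s\cdot\msg(\pi)$. If $\pi\ne\eps$ and $s$ is not full, the MTSO process can fire the first transition of $\pi$. This leaves the memory unchanged, and the result represents $(q,\sigma)$ with the rest of $\pi$ as its backlog. By repeating this, we can always ensure that
\begin{equation}\label{eq:normal}
\pi=\eps\quad\text{or}\quad s\text{ is full}.
\end{equation}

Take a TSO-computation that covers $T$ and ends with empty buffers. We simulate it step by step, keeping the memories equal and every process represented. After each step we restore~\eqref{eq:normal}.
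\begin{itemize}
\item For a $\nop$ or a write, append the transition to $\pi$.
\item For $\rop(x,v)$, we have $v=\mu[\sigma](x)=\mu[s][\msg(\pi)](x)$. Apply \textsf{Propagate} and append the read to $\pi$. The new backlog is supported by ($*$). If $s$ is not full, then $\pi=\eps$, and we use ($*$) with the empty list in place of $b$.
\item For an update, $\sigma\ne\eps$ and~\eqref{eq:normal} give $s\ne\eps$. Apply \textsf{Update} to the first message of $s$.
\item For a $\fence$ or an $\arw$, $\sigma=\eps$ gives $s=\eps$, and so $\pi=\eps$ by~\eqref{eq:normal}. Fire the same transition.
\end{itemize}
At the end all TSO buffers are empty. By~\eqref{eq:normal}, so are all backlogs, and the local states agree. This completes the proof of Theorem~\ref{thm:equiv}.\qed

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

Let the step be taken by the process $(q,ue,b)$ of $c_1$, and let $(q,u'e,b')$ be its image in $c_3$. Since $\last(u)=\last(u')$, the two store buffers are both empty or both non-empty. They are also both full or both not full. We let the image apply the same rule, and we check that the resulting memories are equal and the resulting processes are related by $\sq_n$. The other processes do not change.

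\begin{enumerate}
\item \textsf{Nop}, \textsf{Fence}, \textsf{ARW}. The same transition is enabled. It leaves both load buffers unchanged or empties both.

\item \textsf{Write} of $a=(x,v)$. Here $e=\eps$. The message $a$ either extends both $u$ and $u'$, or becomes the new $e$ on both sides. So the conditions on the store buffers hold. If $b=\eps$, there is nothing more to check. Otherwise $b$ passes a test of length one, so $b'\ne\eps$. For any non-empty list $b''$, the list $b''[a]$ passes a test $w$ iff all messages on $x$ in $w$ equal $a$ and $b''$ passes the test obtained by erasing them. Hence $b[a]\sq_n b'[a]$.

\item \textsf{Read} of $(x,v)$, with $b=b_1\nu b_2$. The list $b'$ passes the test $(x,v)$. Write $b'=b_1'\nu'b_2'$, where $\nu'$ is the first valuation with $\nu'(x)=v$, and read from $\nu'$. Suppose that $\nu b_2$ passes $w$, where $|w|\le n+1$. Then $b$ passes $(x,v)w$, and so does $b'$. By the choice of $\nu'$, the list $\nu'b_2'$ passes $w$.

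\item \textsf{Update}, with $u=u_1au_2$, where the prefix $u_1a$ is removed. The new memory is $\mu[a]$. If $u_2=\eps$, remove all of $u'$, which also ends with $a$. Both store buffers then become $e$. If $u_2\ne\eps$, write $u'=u_1'au_2'$ with $a$ not occurring in $u_1'$, and remove $u_1'a$. If $u_2$ passes $w$ and $|w|\le n+1$, then $u$ and $u'$ pass $aw$, so $u_2'$ passes $w$. Thus $u_2\sq_n u_2'$. In particular $u_2'\ne\eps$, and so $\last(u_2')=\last(u_2)$.

\item \textsf{Propagate}. Both processes create the valuation $\mu[\last(u)\,e]$. Either both append it or both replace their load buffer by it. We conclude by monotonicity of concatenation.
\end{enumerate}
This completes the proof of Lemma~\ref{lem:mono}.\qed

\section{Proof of Lemma~\ref{lem:length}}\label{app:length}

The \emph{weight} of a monomial whose atoms have ranks $r_1\ge\dots\ge r_h$ is $\omega^{r_1-1}+\dots+\omega^{r_h-1}$. If the monomials of $P$ have weights $\alpha_1\ge\dots\ge\alpha_g$, we put $o(P):=\omega^{\alpha_1}+\dots+\omega^{\alpha_g}$. Then
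\[
o(P)<\omega^{\omega^\rho}\qquad\text{and}\qquad\|o(P)\|\le\max\{|P|,\rho\}.
\]

\begin{lem}[Residuals]\label{lem:res}
Let $y\in P$ and $n\in\nat$. The set $\{y'\in P\mid y\nsq_n y'\}$ reflects into a polynomial $P'$ with $o(P')<o(P)$ and $|P'|\le2|P|(2m+2)^{n+1}$.
\end{lem}
\begin{proof}
First let $Y$ be an atom, and let $w=a_1\cdots a_j$, with $j\ge1$, be a test passed by some element of $Y$. We claim that the elements of $Y$ that fail $w$ reflect into a sum of at most $2^j$ monomials, each consisting of at most $j$ atoms of smaller rank than $Y$.
\begin{itemize}
\item Let $Y=\Gamma^*$. All $a_i$ belong to $\Gamma$. By matching $w$ greedily, we can write a word that fails $w$ as $u_1a_1u_2\cdots a_{g-1}u_g$, with $1\le g\le j$ and $u_i\in(\Gamma\setminus\{a_i\})^*$. Map it to $(u_1,\dots,u_g)$, in a summand indexed by $g$.
\item Let $Y=B^*$ and $a_i=(x_i,v_i)$. Some valuation of $B$ maps $x_i$ to $v_i$. So $B_i:=\{\nu\in B\mid\nu(x_i)\ne v_i\}$ is empty or is a box whose rank is smaller by one. Given a list that fails $w$, remove its longest prefix $b_1\in B_1^*$, then the longest prefix $b_2\in B_2^*$ of the remainder, and so on. Nothing remains after $b_j$. Otherwise the positions just after $b_1,\ b_1b_2,\ \dots,\ b_1\cdots b_j$ would show that the list passes $w$. Map the list to $(b_1,\dots,b_j)\in B_1^*\times\dots\times B_j^*$.
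\end{itemize}
Both maps are reflections, because concatenation is monotone. Replacing each factor $\emptyset^*$ by one point and each factor $\{\nu\}^*$ by two points proves the claim.

Now let $y=(y_1,\dots,y_h)$ lie in the monomial $Y_1\times\dots\times Y_h$ of $P$. Keep all other monomials of $P$. For each $y'$ in this monomial with $y\nsq_n y'$, choose an index $i$ and a test $w$ of length at most $n+1$ that $y_i$ passes and $y_i'$ fails. There are at most $|P|(m+1)^{n+1}$ pairs $(i,w)$. Use separate summands for each pair, and apply the claim to the $i$-th component.

This replaces one monomial by at most $|P|(2m+2)^{n+1}$ monomials. Each of them has smaller weight and at most $|P|+n$ atoms. Both bounds on $P'$ follow.
\end{proof}

We turn to Lemma~\ref{lem:length}. Reflections preserve the relations $y_i\nsq_{n_i}y_j$, so it suffices to treat sequences in $P$. We construct polynomials $P_0=P,P_1,\dots,P_L$ such that $|P_i|\le n_i$ and $P_i$ contains images of $y_i,\dots,y_{L-1}$ that satisfy these relations. To obtain $P_{i+1}$, apply Lemma~\ref{lem:res} to the image of $y_i$ in $P_i$, with $n=n_i$. Then $o(P_{i+1})<o(P_i)$. Since $4\le m\le n_i$ and $\rho,\|\beta\|\le m$, we have
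\begin{equation}\label{eq:norm}
\|\beta\|+\max\{|P_{i+1}|,\rho\}+1\ \le\ n_i+2n_i(2n_i+2)^{n_i+1}+1\ \le\ F_3(n_i)\ \le\ n_{i+1}.
\end{equation}
In particular $|P_{i+1}|\le n_{i+1}$, as required.

Put $\gamma_i:=\omega^\beta\cdot o(P_i)$. For $i<L$, the ordinal $\gamma_{i+1}+\omega^\beta=\omega^\beta\cdot(o(P_{i+1})+1)$ is at most $\gamma_i$. Its norm is at most $\|\beta\|+\|o(P_{i+1})\|+1$, which is at most $n_{i+1}$ by~\eqref{eq:norm}. So (H2) and (H3) give
\[
H^{\gamma_{i+1}}(n_{i+2})=H^{\gamma_{i+1}+\omega^\beta}(n_{i+1})\le H^{\gamma_i}(n_{i+1}).
\]
Finally, $\gamma_0<\omega^{\beta+\omega^\rho}$ and $\|\gamma_0\|\le2n_0\le n_1$. Chaining the inequalities and using (H1) and (H3), we obtain
\[
n_{L+1}\le H^{\gamma_L}(n_{L+1})\le H^{\gamma_0}(n_1)\le F_{\beta+\omega^\rho}(n_1).
\]
This completes the proof of Lemma~\ref{lem:length}.\qed

\end{document}
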